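\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ex}{{\rm ex}}
\newcommand{\F}{\mathbb{F}}

\title{New lower bounds for complete partite hypergraphs\\ and for sets without sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K=K(s_1,\ldots,s_r)$ be a complete $r$-partite $r$-uniform hypergraph with $v$ vertices and $e$ edges. The deletion method gives $z(n,K)=\Omega(n^{r-(v-r)/(e-1)})$. We improve this by a power of $n$ whenever the smallest part of $K$ has size two and $v-r$ does not divide $e-1$. For example, $z(n,K(2,k,k))=\Omega(n^{3-2/(2k+1)})$. This extends a theorem of Conlon, Pohoata and Zakharov, in which all parts have size two.

We also show that the largest subset of $[n]$ containing no sumset $L_1+\cdots+L_r$ with $|L_i|=s_i$ has size $n^{1-1/s-o(1)}$, where $s=s_1\cdots s_{r-1}$, as long as $s_r>(s-1)!$. In this range this confirms, for every $r$, the exponent conjectured by Cilleruelo and Tesoro.
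\end{abstract}

\section{Introduction}

Fix integers $2\le s_1\le\cdots\le s_r$, and let $K=K(s_1,\ldots,s_r)$ be the complete $r$-partite $r$-uniform hypergraph ($r$-graph) whose parts $S_1,\ldots,S_r$ have these sizes. Put
$$v=s_1+\cdots+s_r,\qquad e=s_1\cdots s_r,\qquad s=s_1\cdots s_{r-1}.$$
The Tur\'an number $\ex(n,K)$ is the largest number of edges in a $K$-free $r$-graph on $n$ vertices. The Zarankiewicz number $z(n,K)$ is the largest number of edges in an $r$-partite $r$-graph with classes $X_1,\ldots,X_r$ of size $n$ that has no copy of $K$ with $S_i\subset X_i$ for every $i$. All asymptotic notation refers to $n\to\infty$ with $K$ fixed.

Erd\H os~\cite{E} showed that both quantities are $O(n^{r-1/s})$, and Mubayi~\cite{M02} conjectured that this exponent is correct. The conjecture is known when $s_r$ is large. Building on norm graphs~\cite{KRS,ARS}, Pohoata and Zakharov~\cite{PZ} proved it for $s_r>((r-1)(s-1))!$. Mubayi~\cite{M25} combined Behrend's construction with a theorem of Bukh~\cite{Bukh} to obtain $z(n,K)=n^{r-1/s-o(1)}$ for $s_r>3^{s+o(s)}$. Chen, Liu, Yang and Ye~\cite{CLYY} removed the $o(1)$ from the exponent of $n$, and settled the Tur\'an problem for $s_r>9^{s+o(s)}$.

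Much less is known when the parts have comparable sizes. The deletion method gives
\begin{equation}\label{deletion}
z(n,K)=\Omega(n^{r-1/\delta}),\qquad\text{where}\qquad \delta=\frac{e-1}{v-r}.
\end{equation}
For $r\ge3$, improvements of this exponent have centred on the box $K(2,\ldots,2)$. Gunderson, R\"odl and Sidorenko~\cite{GRS} obtained one for infinitely many $r$, and Katz, Krop and Maggioni~\cite{KKM} did so for $r=3$. Conlon, Pohoata and Zakharov~\cite{CPZ} then replaced $\delta$ by $\lceil\delta\rceil$ for boxes of every dimension. Recently Menezes proved the optimal exponent $11/4$ for $K(2,2,2)$~\cite{Men3} and the lower bound $\Omega(n^{19/5})$ for $K(2,2,2,2)$~\cite{Men4}.

Our first result shows that a single part of size two is usually enough to improve the exponent in (\ref{deletion}).

\begin{theorem}\label{main}
Suppose that $2=s_1=\cdots=s_j<s_{j+1}\le\cdots\le s_r$, where $1\le j<r$. Put
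$$m=\lceil\delta\rceil,\qquad \sigma=\sum_{i>j}(s_i-1),\qquad
\alpha=\min\left\{m,\ \frac{e-1-j(m-1)}{\sigma}\right\}.$$
Then $z(n,K)=\Omega(n^{r-1/\alpha})$.
\end{theorem}

Since $e-1=(j+\sigma)\delta$ and $m-1<\delta$, the second term in the minimum is always larger than $\delta$. The first is larger than $\delta$ unless $\delta$ is an integer. Together with the case $j=r$, which is the theorem of~\cite{CPZ}, this gives the following.

\begin{corollary}\label{power}
If $s_1=2$ and $v-r$ does not divide $e-1$, then there is $\varepsilon>0$ such that
$$z(n,K)=\Omega\big(n^{r-\frac{v-r}{e-1}+\varepsilon}\big).$$
\end{corollary}

As $e$ is even, the divisibility hypothesis holds automatically when $v-r$ is even. For $K(2,k,k)$ with $k\ge3$ we have $m=k+1$ and $\alpha=k+1/2$, so
$$z(n,K(2,k,k))=\Omega(n^{3-2/(2k+1)}).$$
For every $k\ge4$ this exceeds both (\ref{deletion}) and the bound $\Omega(n^{11/4})$ that follows from~\cite{Men3}. Similarly, Theorem~\ref{main} gives $z(n,K(2,2,2,5))=\Omega(n^{23/6})$, where (\ref{deletion}) gives the exponent $149/39$.

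Our second result concerns the arithmetic form of the problem. Let $F(n;s_1,\ldots,s_r)$ be the largest size of a set $A\subset[n]$ that contains no sumset $L_1+\cdots+L_r$, where $L_i$ is a set of $s_i$ integers. Cilleruelo and Tesoro~\cite{CT} proved that $F(n;s_1,\ldots,s_r)=O(n^{1-1/s})$ and conjectured that this is tight. For $r=2$ and $s_2>(s_1-1)!$, Peng, Tesoro and Timmons~\cite{PTT} derived a matching lower bound from norm graphs. We are not aware of an earlier case with $r\ge3$ in which the exponent was determined.

\begin{theorem}\label{sumsets}
If $s_r>(s-1)!$, then
$$F(n;s_1,\ldots,s_r)\ge n^{1-1/s}\exp\big(-O(\sqrt{\log n})\big).$$
Hence $F(n;s_1,\ldots,s_r)=n^{1-1/s-o(1)}$.
\end{theorem}

For instance, $F(n;2,2,7)=n^{3/4-o(1)}$. Mubayi~\cite{M25} asked whether his reduction from hypergraphs to graphs can be made to work for Tur\'an numbers. Theorem~\ref{sumsets} does this for norm graphs, because a sumset does not depend on the order of its summands.

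\begin{corollary}\label{turan}
If $s_r>(s-1)!$, then $\ex(n,K)=n^{r-1/s-o(1)}$.
\end{corollary}

For large $s$ this is weaker than~\cite{CLYY}, but it is useful for small parts. It gives $\ex(n,K(2,3,121))=n^{17/6-o(1)}$, where~\cite{PZ} requires a last part of size greater than $10!$.

These results fall short of settling Mubayi's conjecture. Theorem~\ref{main} closes only a small part of the gap between (\ref{deletion}) and the upper bound of Erd\H os, and it gives nothing new for boxes.

\section{Proofs}

The proof of Theorem~\ref{main} uses the following idea of Conlon, Pohoata and Zakharov~\cite{CPZ}. If the edges are defined by a multilinear form, then every box lies in a complete subhypergraph whose parts are lines, so many boxes can be destroyed at once. We put a linear structure only on the classes that correspond to parts of size two. The other classes are unstructured, so their sizes need not be integer powers of the order of the field.

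\bigskip

{\bf Proof of Theorem~\ref{main}.} Let $n$ be large and put $C=2^{j+1}$. By Bertrand's postulate there is a prime $q$ with
$$Cn\le q^{\alpha}\le 2^{\alpha}Cn.$$
Let $V=\F_q^m$ and $M=q^m-1$. Since $\alpha\le m$, we have $M\ge n$. Let $X_1,\ldots,X_j$ be disjoint copies of $V\setminus\{0\}$, and let $X_{j+1},\ldots,X_r$ be further disjoint sets of size $n$.

For each $y\in X_{j+1}\times\cdots\times X_r$, choose a $j$-linear form $T_y:V^j\to\F_q$ uniformly at random, independently for different $y$. Let $H$ be the $r$-partite $r$-graph in which $(x_1,\ldots,x_j,y)$ is an edge exactly when
$$T_y(x_1,\ldots,x_j)=1.$$
The tensor $x_1\otimes\cdots\otimes x_j$ is nonzero, so each $r$-tuple is an edge with probability $1/q$. The expected number of edges is therefore
$$\mu=M^jn^{r-j}/q.$$

Call a product
$$B=\ell_1\times\cdots\times\ell_j\times S_{j+1}\times\cdots\times S_r$$
a \emph{block} if $\ell_i\subset X_i$ is an affine line of $V$ missing the origin for $i\le j$, and $S_i\subset X_i$ has size $s_i$ for $i>j$. A block is \emph{full} if all its $r$-tuples are edges of $H$.

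We first show that every copy $S_1\times\cdots\times S_r$ of $K$ in $H$, with $S_i\subset X_i$, lies in a full block. For $i\le j$ write $S_i=\{x_i,x_i'\}$. If $x_i'=\lambda x_i$, then comparing two edges of the copy that differ only in the $i$th class gives $\lambda=1$, a contradiction. So $x_i$ and $x_i'$ are linearly independent, and the line $\ell_i$ through them misses the origin. A linear form that equals $1$ at two points equals $1$ on the line joining them. Applying this in each of the first $j$ classes in turn shows that $\ell_1\times\cdots\times\ell_j\times S_{j+1}\times\cdots\times S_r$ is full.

Next, a given block is full with probability $q^{-e}$. Indeed, choose two points on each $\ell_i$. They are linearly independent, so the $2^j$ tensors formed by taking one chosen point from each line are linearly independent. The values of $T_y$ at these tensors are thus independent and uniform in $\F_q$. As $y$ ranges over $S_{j+1}\times\cdots\times S_r$, we obtain $2^js_{j+1}\cdots s_r=e$ independent values. By the previous paragraph, the block is full exactly when all of them equal $1$.

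Let $H'$ be obtained from $H$ by deleting every edge that lies in a full block. Then $H'$ contains no copy of $K$ with $S_i\subset X_i$ for all $i$. At most $M^2/(q(q-1))$ affine lines miss the origin, and each block has $q^j\prod_{i>j}s_i$ elements. Hence the expected number of deleted edges is at most
$$\left(\frac{M^2}{q(q-1)}\right)^{j}q^j\prod_{i>j}\left(s_i\binom{n}{s_i}\right)q^{-e}
\le \mu\left(\frac{M}{q-1}\right)^{j}n^{\sigma}q^{1-e}.$$
Using $M/(q-1)\le 2q^{m-1}$ and $n\le q^\alpha/C$, we bound this by
$$\mu\, 2^jC^{-\sigma}q^{j(m-1)+\sigma\alpha-(e-1)}.$$
The exponent of $q$ is at most zero by the definition of $\alpha$, and $2^jC^{-\sigma}\le1/2$ because $\sigma\ge1$. So for some choice of the forms, $H'$ has at least $\mu/2$ edges.

Finally, replace each of $X_1,\ldots,X_j$ by an independent, uniformly random subset of size $n$. The expected number of edges of $H'$ that remain is at least
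$$\frac{\mu}{2}\left(\frac nM\right)^j=\frac{n^r}{2q}=\Omega(n^{r-1/\alpha}),$$
and the theorem follows. \qed

\bigskip

For Theorem~\ref{sumsets} we need two known results. The first is Behrend's theorem~\cite{B}: there is a set $R\subset[n]$ of size $n\exp(-O(\sqrt{\log n}))$ with no nontrivial 3-term arithmetic progression.

The second is the property of projective norm graphs proved by Alon, R\'onyai and Szab\'o~\cite{ARS}. Let $p$ be a prime and let $N:\F_{p^{s-1}}\to\F_p$ be the norm. For any $s$ distinct pairs $(x_i,a_i)\in\F_{p^{s-1}}\times\F_p^*$, the system
\begin{equation}\label{norm}
N(x_i+y)=a_ib\qquad(1\le i\le s)
\end{equation}
has at most $(s-1)!$ solutions $(y,b)\in\F_{p^{s-1}}\times\F_p^*$.

We transfer this to the integers as in~\cite{PTT}. We then use Behrend's set to merge $r-1$ summands into one, which is an additive form of the idea in~\cite{M25}.

\bigskip

{\bf Proof of Theorem~\ref{sumsets}.} Let $n$ be large, and let $p$ be the largest prime with $(2p)^s\le n$, so that $p=\Theta(n^{1/s})$. Write the abelian group $G=\F_{p^{s-1}}\times\F_p^*$ additively, and put
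$$D=\{(x,N(x)):x\ne0\}\subset G.$$
Then $|D|=p^{s-1}-1$. By the bound on the number of solutions of (\ref{norm}), $D$ contains no sumset $P+Q$ with $P,Q\subset G$, $|P|=s$ and $|Q|=s_r$.

Identify $G$ with $\mathbb Z_p^{s-1}\times\mathbb Z_{p-1}$. Represent the coordinates $g_1,\ldots,g_s$ of $g\in G$ by their least nonnegative residues, and define
$$\phi(g)=1+\sum_{i=1}^s g_i(2p)^{i-1}\in[n].$$
The map $\phi$ is injective. Two digits always have sum less than $2p$, so $\phi(g)+\phi(h)=\phi(g')+\phi(h')$ implies $g+h=g'+h'$.

We claim that $\phi(D)$ contains no sumset $U+W$ of integers with $|U|=s$ and $|W|=s_r$. Suppose it does. Write $U=\{u_i\}$ and $W=\{w_k\}$, and put $d_{ik}=\phi^{-1}(u_i+w_k)\in D$. Then $d_{ik}+d_{11}=d_{i1}+d_{1k}$ for all $i$ and $k$. The sets $P=\{d_{i1}-d_{11}\}$ and $Q=\{d_{1k}\}$ therefore have sizes $s$ and $s_r$ and satisfy $P+Q\subset D$. This is a contradiction, and the claim follows.

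Averaging over the integers $c$ with $|c|<n$, we find one for which $A=\phi(D)\cap(R+c)$ satisfies
$$|A|\ge\frac{|D||R|}{2n}=n^{1-1/s}\exp\big(-O(\sqrt{\log n})\big).$$

Suppose that $L_1+\cdots+L_r\subset A$ with $|L_i|=s_i$. By the claim, $|L_1+\cdots+L_{r-1}|<s$. So two distinct tuples $(l_1,\ldots,l_{r-1})$ and $(l_1',\ldots,l_{r-1}')$ in $L_1\times\cdots\times L_{r-1}$ have the same sum. Add a fixed element of $L_r$ to this sum and call the result $x$. Choose $i$ with $d=l_i'-l_i\ne0$. Replacing $l_i$ by $l_i'$ in the first tuple shows that $x+d\in A$, and replacing $l_i'$ by $l_i$ in the second shows that $x-d\in A$. Thus $x-d,\,x,\,x+d$ is a progression in $R+c$, a contradiction.

This proves the lower bound. The matching upper bound is in~\cite{CT}. \qed

\bigskip

{\bf Proof of Corollary~\ref{turan}.} Let $A\subset[n]$ be the set just constructed. Take disjoint classes $X_1,\ldots,X_r$, where the first $r-1$ are copies of $[n]$ and $X_r$ is a copy of $\{-rn,\ldots,n\}$. Let $(x_1,\ldots,x_r)$ be an edge when $x_1+\cdots+x_r\in A$. This $r$-graph has $O(n)$ vertices and $n^{r-1}|A|=n^{r-1/s-o(1)}$ edges.

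Suppose it contains a copy of $K$. Two vertices in the same part of the copy extend a common $(r-1)$-set to an edge, so they lie in the same class. The parts of the copy therefore lie in distinct classes, in some order, and their sumset is contained in $A$. This is impossible. The lower bound for every number of vertices follows by monotonicity, and the upper bound is that of~\cite{E}. \qed

\bigskip

{\bf Remarks.}

\begin{itemize}
\item Theorem~\ref{main} is proved only for the Zarankiewicz number. If a part of size at least three may be placed in one of the linear classes, then its vertices can be chosen on a line, and the count above no longer applies.

\item The method gives no gain when $\delta$ is an integer or when every part has size at least three. In particular, we do not know how to improve the exponent $36/13$ that (\ref{deletion}) gives for $K(3,3,3)$.

\item We do not know whether the factor $\exp(-O(\sqrt{\log n}))$ in Theorem~\ref{sumsets} can be removed when $r\ge3$, or whether $(s-1)!$ can be replaced there by an exponential function of $s$.
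\end{itemize}

\end{document}
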